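\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[2]{\bigl[#1\bigr]_{#2}}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal maps without dilation bounds]{A Gradient Estimate and Liouville Theorems for Minimal Maps without Dilation Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Cheng's gradient estimate for minimal maps of small
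oscillation into Cartan--Hadamard manifolds. The codimension is arbitrary,
nothing is assumed about the differential of the map, and the domain enters
only through its dimension and a lower bound for its sectional curvature.
Consequently, minimal maps of sublinear growth on manifolds of non-negative
sectional curvature are constant. We also obtain Liouville theorems in
arbitrary codimension on manifolds of non-negative Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

Gradient estimates are the usual way from the maximum principle to global
rigidity. The model is the estimate of Cheng and Yau \cite{CY} for harmonic
functions, which Cheng \cite{Ch} extended to harmonic maps $f:M\to N$ into a
\emph{Cartan--Hadamard manifold}, that is, a complete simply connected
manifold of non-positive sectional curvature. If $\dim M=m$ and
$\Ric_M\ge-(m-1)R^{-2}$ on a ball $B_R(p)$, then
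\begin{equation}\label{cheng}
|df|(p)\le C(m)\,\frac{\diam f(B_R(p))}{R}.\tag{$\ast$}
\end{equation}
In particular, harmonic maps of sublinear growth are constant when
$\Ric_M\ge0$.

A smooth map $f:M\to N$ is called \emph{minimal} if its graph is a minimal
submanifold of the Riemannian product $M\times N$. For $N=\R$ there is a
complete counterpart of the Liouville theorem above. It begins with Bombieri,
De Giorgi and Miranda \cite{BDM} in euclidean space. Rosenberg, Schulze and
Spruck \cite{RSS} showed that positive minimal graphs are constant if
$\Ric_M\ge0$ and the sectional curvature $\sec_M$ is bounded below, and they
treated sublinear growth when $\sec_M\ge0$. The hypotheses on the sectional
curvature were later removed by Ding \cite{D1,D2} and by Colombo, Magliaro,
Mari and Rigoli \cite{CMMR}. These proofs use that a minimal graph of
codimension one minimizes area, or that its angle function is a positive
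solution of a scalar Jacobi equation.

Both tools are lost in higher codimension, where Lawson and Osserman
\cite{LO} found unstable minimal graphs and singular Lipschitz solutions.
Rigidity theorems for minimal maps therefore usually restrict the singular
values $\lambda_1\ge\dots\ge\lambda_m$ of $df$. We call $|df|=\lambda_1$ the
\emph{dilation} and $\lambda_1\lambda_2$ the \emph{$2$-dilation} of $f$. The
map is \emph{length decreasing} if $\lambda_1\le1$ and \emph{area decreasing}
if $\lambda_1\lambda_2\le1$. Wang's interior gradient estimate \cite{W}
concerns area decreasing maps between euclidean spaces, and Ding, Jost and
Xin \cite{DJX} study entire graphs of bounded $2$-dilation. On compact
manifolds, Savas-Halilaj and Smoczyk \cite{SS} used maximum principles for
tensors to prove Bernstein theorems for length and area decreasing minimal
maps, under lower bounds for $\Ric_M$ and $\sec_M$ and an upper bound for
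$\sec_N$.

Our aim is to replace hypotheses on $df$ by hypotheses on $f$ itself.
Throughout, $M$ is a complete connected Riemannian manifold of dimension
$m\ge2$ and $N$ is a Cartan--Hadamard manifold of any dimension $n$. The main
result is that \eqref{cheng} holds for minimal maps of small oscillation.

\begin{mythm}\label{thmA}
There are constants $\varepsilon_0,C>0$, depending only on $m$, with the
following property. Suppose that $\sec_M\ge-R^{-2}$ on $B_R(p)$, and let
$f:B_R(p)\to N$ be a minimal map with $\diam f(B_R(p))\le\varepsilon_0R$. Then
$$|df|(p)\le C\,\frac{\diam f(B_R(p))}{R}.$$
\end{mythm}

Thus, for small oscillation, being length decreasing is a conclusion rather
than a hypothesis. The smallness cannot be omitted (Example \ref{helix}).
When $M$ and $N$ are euclidean, an estimate of this kind follows from Savin's
version \cite{Sa} of Allard's theorem \cite{Al}; see also the recent volume
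bounds of Colding and Minicozzi \cite{CM} and, for area minimizers, Jiang and
Xie \cite{JX}. The usual proofs of Allard's theorem rely on the monotonicity
formula or on approximation by affine maps. Neither is available here, since
Theorem \ref{thmA} involves no upper curvature bound, no lower bound for the
injectivity radius or the volume of $M$, and no lower curvature bound for $N$.

To state the global results, fix $o\in M$ and put
$$b(r)=\diam f(B_r(o)),\qquad
\kappa(r)=\min\{\kappa\ge0:\ \sec_M\ge-\kappa^2\text{ on }B_r(o)\}.$$

\begin{mythm}\label{thmB}
A minimal map $f:M\to N$ is constant in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $\sec_M\ge0$ and $\liminf_{r\to\infty}b(r)/r=0$.
\item $\Ric_M\ge0$, $\liminf_{r\to\infty}\kappa(r)/r=0$, and $f(M)$ is bounded.
\end{enumerate}
\end{mythm}

Linear maps show that the growth condition in (i) is optimal. Case (ii)
covers all manifolds with $\Ric_M\ge0$ and sectional curvature bounded below,
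which is the class considered in \cite{RSS}. For euclidean targets we can
allow growth under a Ricci bound as well.

\begin{mythm}\label{thmC}
Suppose that $\Ric_M\ge0$, and let $f:M\to\R^n$ be a minimal map with
$\int_1^\infty b(r)r^{-2}\,dr<\infty$. Then $f$ is constant, provided that
one of the following holds.
\begin{enumerate}[\rm(i)]
\item The area of the graph over $B_r(o)$ is bounded by a fixed power of $r$
along some sequence $r\to\infty$.
\item The $2$-dilation of $f$ grows at most polynomially.
\item $\liminf_{r\to\infty}b(r)^2\kappa(r)/r=0$.
\end{enumerate}
\end{mythm}

For instance, under $\Ric_M\ge0$ alone, an area decreasing minimal map to
$\R^n$ with $b(r)=O(r/\log^2r)$ is constant. If the sectional curvature is
also bounded below, then every minimal map to $\R^n$ with $b(r)=o(\sqrt r)$
is constant. We have not decided whether $\Ric_M\ge0$ suffices with no further
hypothesis, as it does in codimension one; see Remark \ref{open}.

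The paper is arranged in two parts. Section \ref{sec2} contains two maximum
principles which hold on every minimal graph, however steep. In Section
\ref{sec3} we combine them to carry a coarse Lipschitz bound from one scale
to the next, deduce Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}, and
discuss the hypotheses.

\section{Maximum principles on minimal graphs}\label{sec2}

The letter $C$ denotes positive constants that depend only on $m$ and may
change from line to line. The distances of $M$ and $N$ are $d$ and $\rho$.
Balls in $M$ always refer to $d$, and $kB$ is the ball concentric with $B$ of
$k$ times the radius. We write $dx$ for the volume element of $M$, $|E|$ for
the volume of a set, and $\av{\varphi}{E}=|E|^{-1}\int_E\varphi\,dx$.

\subsection{Geometry of graphs}
The graph of $f$ induces the metric $g=g_M+f^*g_N$ on the domain of $f$. We
denote its gradient, Laplacian and measure by $\nabla$, $\Delta$ and $\mu$,
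and measure $\nabla\varphi$ with $g$. The symbols $D$, $\dv$ and $\Delta_M$
refer to $g_M$. Put
$$c_i=\frac1{\sqrt{1+\lambda_i^2}},\qquad s_i=\lambda_ic_i,\qquad
e=\sum_{i=1}^ms_i^2,\qquad v=\prod_{i=1}^mc_i^{-1}.$$
Then $d\mu=v\,dx$ and $e=\tr_gf^*g_N$. The endomorphism
$a=(I+df^{T}df)^{-1}$ represents $g^{-1}$ and has eigenvalues $c_i^2$, of
which $c_1^2$ is the smallest. Since $v^{-1}\ge\prod(1-s_i^2)\ge1-e$ and
$v\ge c_1^{-1}$, we have
\begin{equation}\label{basic}
dx\le d\mu\le dx+e\,d\mu,\qquad |\nabla\varphi|\le|D\varphi|\le v|\nabla\varphi|.
\end{equation}

The graph is minimal exactly when its projections to $M$ and $N$ are harmonic
with respect to $g$. By the composition formula and the Hessian comparison
theorem in $N$, a minimal map therefore satisfies
\begin{equation}\label{harm}
\Delta\varphi=\tr(a\,D^2\varphi),\qquad \Delta\rho^2(f,q)\ge2e
\end{equation}
for functions $\varphi$ on $M$ and points $q\in N$.

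We shall apply $\Delta$ to locally semiconvex functions. Such a function $w$
is locally Lipschitz and twice differentiable almost everywhere, and the
singular part of its distributional Hessian is non-negative. Hence, if
$\Delta w\ge h$ almost everywhere with $h$ locally bounded, then this
inequality also holds weakly.

\subsection{Comparison geometry}
Let $B=B_r(z)$, and suppose that $\Ric_M\ge-(m-1)r^{-2}$ on $20B$. We use
three standard facts. The first is the Bishop--Gromov inequality
$|B|\le C(r/t)^m|B_t(z)|$ for $t\le r$. The second is the
Sobolev--Poincar\'e inequality \cite{Bu,HK}: for Lipschitz functions $\varphi$,
\begin{equation}\label{sob}
\Bigl[\,\bigl|\varphi-[\varphi]_B\bigr|^{\frac m{m-1}}\Bigr]_B^{\frac{m-1}m}
\le Cr\av{|D\varphi|}{B}.
\end{equation}
The third is the segment inequality of Cheeger and Colding
\cite[Theorem 2.11]{CC}: if $E_1,E_2\subset B$ are open and $h\ge0$ is
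continuous on $2B$, then
\begin{equation}\label{seg}
\int_{E_1\times E_2}\Bigl(\int_{\overline{xy}}h\Bigr)dx\,dy
\le Cr\bigl(|E_1|+|E_2|\bigr)\int_{2B}h\,dx.
\end{equation}
Here $\overline{xy}$ is the minimizing geodesic, which is unique for almost
every pair.

\subsection{A maximum principle in measure}
The operator $\Delta$ degenerates where the graph is steep. By \eqref{harm},
however, $\rho^2(f,q)$ is strictly subharmonic there, and for thin graphs this
gain dominates.

\begin{definition}
Let $f$ be minimal near the closure of a ball $B$ of radius $r$. We call $B$
\emph{$\varepsilon$-flat with height $b>0$} if $\diam f(B)\le b$,
$\Ric_M\ge-(m-1)r^{-2}$ on $20B$, and there is $\kappa\ge0$ such that
$$\sec_M\ge-\kappa^2\ \text{ on }B,\qquad b^2(1+\kappa r)\le\varepsilon^2r^2.$$
\end{definition}

Part (i) of the next result is a counterpart, for graphs, of the area bounds
in \cite{CM}. The barrier is of the type used in \cite{Sa}, and the iteration
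is that of De Giorgi and Stampacchia.

\begin{proposition}\label{measure}
For every $\gamma\in(0,\frac14]$ there are $\varepsilon(\gamma),\delta(\gamma)>0$,
depending only on $\gamma$ and $m$, such that every $\varepsilon(\gamma)$-flat
ball $B$ of radius $r$ has the following properties.
\begin{enumerate}[\rm(i)]
\item $\mu(\frac12B)\le2|B|$.
\item Let $u:B\to[0,1]$ be locally semiconvex with $\Delta u\ge-r^{-2}$ almost
everywhere. If $|\{u>\gamma\}|\le\delta(\gamma)|B|$, then $u\le3\gamma$ on
$\frac12B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z$ be the center of $B$ and $\chi=(2d(z,\cdot)/r-1)_+^2$. The function
$-\chi$ is locally semiconvex. By the Hessian and Laplacian comparison
theorems, almost everywhere in $B$,
$$D^2\chi\le HI,\quad H=16(1+\kappa r)r^{-2},\qquad \Delta_M\chi\le12mr^{-2}.$$
Since $c_1^2I\le a\le I$, it follows that
\begin{equation}\label{barrier}
\begin{split}
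\Delta\chi&=H\tr a-\tr\bigl(a(HI-D^2\chi)\bigr)\\
&\le mH-c_1^2(mH-\Delta_M\chi)\le mHe+12mr^{-2}.
\end{split}
\end{equation}
Let $u:B\to[0,1]$ be locally semiconvex with $\Delta u\ge-r^{-2}$, and set
$$w=u+\gamma b^{-2}\rho^2(f,f(z))-\chi-2\gamma.$$
The set $\{w>0\}$ is relatively compact in $B$ and contained in
$\{u>\gamma\}$. Choose $\varepsilon(\gamma)^2=\gamma/(25m)$, so that
$2\gamma b^{-2}\ge50m(1+\kappa r)r^{-2}$. Then \eqref{harm} and
\eqref{barrier} give
$$\Delta w\ge-A(1-2e),\qquad A=17mr^{-2}.$$
For $t\ge0$ and $0<k\le1$ we test this with $\varphi=\min\{(w-t)_+/k,1\}$.
Using \eqref{basic}, we get
\begin{equation}\label{test}
k\int|\nabla\varphi|^2d\mu\le A\int\varphi(1-2e)\,d\mu
\le A\Bigl(2\int\varphi\,dx-\int\varphi\,d\mu\Bigr).
\end{equation}
The left side is non-negative, so letting $k\to0$ yields
\begin{equation}\label{level}
\mu(\{w>t\})\le2|\{w>t\}|.
\end{equation}
If $u\equiv1$, then $w>0$ on $\frac12B$. This proves (i).

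The right side of \eqref{test} is at most $A|\{w>t\}|$. Hence, by
\eqref{basic}, \eqref{level} and the Cauchy--Schwarz inequality,
$$\int|D\varphi|\,dx\le\int|\nabla\varphi|\,d\mu\le\sqrt{2A/k}\;|\{w>t\}|.$$
With $V(t)=|\{w>t\}|/|B|$, inequality \eqref{sob} now gives
$$V(t+k)\le\bigl(Ck^{-1/2}V(t)\bigr)^{m/(m-1)}.$$
We iterate this along the levels $t_j=\gamma(1-2^{-j})$. If $V(0)$ is at most
a sufficiently small $\delta(\gamma)$, then $V(t_j)\to0$, and so $w\le\gamma$.
Since $\chi=0$ on $\frac12B$, this proves (ii).
\end{proof}

\begin{lemma}\label{halving}
There are $\varepsilon_1,\sigma\in(0,1)$, depending only on $m$, with the
following property. Let $B$ be an $\varepsilon_1$-flat ball of radius $r$ and
height $b$, and let $f$ be defined on $2B$. If $r\av{|df|}{2B}\le\sigma b$,
then $\diam f(\frac12B)\le b/2$.
\end{lemma}

\begin{proof}
By \eqref{seg} with $E_1=E_2=B$ and $h=|df|$, there is a point $q\in f(B)$
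with $\av{\rho(f,q)}{B}\le C\sigma b$. The subharmonic function
$u=b^{-2}\rho^2(f,q)$ takes values in $[0,1]$ on $B$, and $[u]_B\le C\sigma$.
For small $\sigma$ and $\varepsilon_1$, Proposition \ref{measure} with
$\gamma=1/48$ gives $\rho(f,q)\le b/4$ on $\frac12B$.
\end{proof}

\subsection{A two-point maximum principle}
We next double the variables, in the manner of Ishii and Lions \cite{IL} and
of Kendall's couplings \cite{Ke}. The following lemma matches orthonormal
frames at two points of the graph, with no restriction on the two tangent
planes. We write $\|\cdot\|$ for the Hilbert--Schmidt norm and, for $L>0$,
$$\tau_L=(s_1-Lc_1)_+=c_1(\lambda_1-L)_+.$$

\begin{lemma}\label{algebra}
Let $P,P':\R^m\to\R^n$ be linear, let $X=(I+P^TP)^{-1/2}$ and $S=PX$, and
define $X',S'$ in the same way from $P'$. Let $L^2\le1/(8m)$, and form
$\tau=\tau_L$ with the singular values of $P$. Then some $O\in O(m)$ satisfies
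$$Q(O):=\|S-S'O\|^2-L^2\|X-X'O\|^2\ge\tau^2/32.$$
\end{lemma}

\begin{proof}
If $\|S\|^2\ge\frac12$ or $\|S'\|^2\ge\frac12$, then
$$\tfrac12\bigl(Q(I)+Q(-I)\bigr)\ge\|S\|^2+\|S'\|^2-2mL^2\ge\tfrac14.$$
This suffices, because $\tau\le1$.

Otherwise $S$ and $S'$ have operator norm at most $1/\sqrt2$. As
$X^2=I-S^TS$, both $X$ and $X'$ are at least $I/\sqrt2$. Put
$\theta=\|S-S'\|$ and $Y=X-X'$. Then
$$XY+YX'=X^2-X'^2=S'^TS'-S^TS.$$
Taking the inner product with $Y$ gives $\sqrt2\|Y\|^2\le\sqrt2\,\theta\|Y\|$.
Therefore $\|Y\|\le\theta$ and $Q(I)\ge\theta^2/2$. If $\theta\ge\tau/4$, we
take $O=I$.

If $\theta<\tau/4$, choose a unit vector $\xi$ with $X\xi=c_1\xi$, so that
$|S\xi|=s_1$, and let $O$ be the reflection in $\xi^\perp$. Then
\begin{align*}
Q(O)&=Q(I)+4\langle S\xi,S'\xi\rangle-4L^2\langle X\xi,X'\xi\rangle\\
&\ge4(s_1^2-L^2c_1^2)-4(s_1+L^2c_1)\theta\\
&\ge4(s_1+Lc_1)(\tau-\theta)\ge3\tau^2.\qedhere
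\end{align*}
\end{proof}

\begin{proposition}\label{twopoint}
Let $f$ be minimal near the closure of a ball $B$, let $\sec_M\ge-K$ on $2B$
with $K\ge0$, and let $L^2\le1/(8m)$. Then
$$u(x)=\max_{y\in\overline B}\,\bigl\{\rho^2(f(x),f(y))-L^2d^2(x,y)\bigr\}$$
is non-negative and locally semiconvex on $B$. If $u$ is twice differentiable
at $x$ and the maximum is attained at a point $y\in B$, then
$$\Delta u(x)\ge\tfrac1{16}\tau_L^2(x)-2mKL^2d^2(x,y).$$
\end{proposition}

\begin{proof}
The choice $y=x$ shows that $u\ge0$. The functions in braces are locally
semiconvex in $x$, uniformly in $y\in\overline B$, and hence so is $u$.

Let $x,y$ be as in the statement. Join them by a minimizing geodesic
$\alpha:[0,1]\to2B$, which may be constant. We identify $T_xM$ and $T_yM$ with
$\R^m$ by a parallel frame along $\alpha$. Likewise we identify $T_{f(x)}N$
and $T_{f(y)}N$ with $\R^n$ along the geodesic between $f(x)$ and $f(y)$.
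Apply Lemma \ref{algebra} to $P=df_x$ and $P'=df_y$. The columns $\xi_i$ of
$X$ form a $g$-orthonormal basis at $x$, and the columns $\xi'_i$ of $X'O$
form one at $y$. Their images under $df$ are the columns of $S$ and of $S'O$.

Let $x_i(t)$ and $y_i(t)$ be the $g$-geodesics with initial velocities $\xi_i$
and $\xi'_i$. Choose a smooth variation of $\alpha$ with these end points and
with variation field $(1-s)\xi_i+s\xi'_i$. Let $\mathcal E_i(t)$ be the
integral of the squared speed of the varied curve. Then
$\mathcal E_i(t)\ge d^2(x_i(t),y_i(t))$, and so
\begin{equation}\label{support}
u(x_i(t))\ge\rho^2\bigl(f(x_i(t)),f(y_i(t))\bigr)-L^2\mathcal E_i(t),
\end{equation}
with equality at $t=0$. The variation field has length at most $1$ and
$\sec_N\le0$. Thus the second variation formula gives
\begin{gather*}
\mathcal E_i''(0)\le2|\xi_i-\xi'_i|^2+2Kd^2(x,y)+Z_i,\\
\frac{d^2}{dt^2}\Big|_{t=0}\rho^2\bigl(f(x_i),f(y_i)\bigr)
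\ge2|P\xi_i-P'\xi'_i|^2+Z'_i.
\end{gather*}
Here $Z_i$ is a linear function, the same for all $i$, of the accelerations of
$x_i$ and $y_i$ in $(M,g_M)$. Similarly, $Z'_i$ is a linear function of the
accelerations of $f\circ x_i$ and $f\circ y_i$ in $N$. Summed over $i$, these
accelerations are the components of the mean curvature vector of the graph
at the two points. Hence $\sum Z_i=\sum Z'_i=0$. Comparing second order terms
in \eqref{support} and summing, we obtain
$\Delta u(x)\ge2Q(O)-2mKL^2d^2(x,y)$.
\end{proof}

\section{The gradient estimate and the Liouville theorems}\label{sec3}

\subsection{Improvement of coarse Lipschitz bounds}
Fix $p\in M$ and write $B_r=B_r(p)$. We say that $f$ satisfies
$\mathrm{Lip}(r,\beta,L)$ if
$$\rho^2(f(x),f(y))\le L^2\bigl(d^2(x,y)+\beta^2r^2\bigr)
\quad\text{for all }x,y\in\overline B_r.$$
The next result takes the place of the improvement of flatness in Allard's
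theorem. It is essential that the loss in $L$ is summable under iteration.

\begin{proposition}\label{improve}
There are $\beta_0,L_0>0$, depending only on $m$, with the following property.
Let $0<\beta\le\beta_0$, $0<L\le L_0$ and $\eta=\beta^{1/(3m+3)}$. Suppose that
$\sec_M\ge-\eta r^{-2}$ on $B_{20r}$ and that $f$ is minimal near
$\overline B_r$. If $f$ satisfies $\mathrm{Lip}(r,\beta,L)$, then it satisfies
$\mathrm{Lip}\bigl(r/16,\,\beta/2,\,(1+\eta)^2L\bigr)$.
\end{proposition}

\begin{proof}
Scaling $M$ and $N$ by the same factor, we may assume that $r=1$. Put
$$L_i=(1+\eta)^iL\quad(i=1,2),\qquad U=L^2\beta^2,\qquad \ell=\beta/\sqrt\eta.$$
We shall decrease $\beta_0$ and $L_0$ finitely many times. To begin with, we
assume that $L_2\le2L\le(8m)^{-1/2}$ and $\ell\le1/100$.

Let $u_i$ be the function of Proposition \ref{twopoint} for the ball $B_1$
and the constant $L_i$. If the maximum defining $u_i(x)$ is attained at $y$,
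then
$$0\le u_i(x)\le L^2\bigl(\beta^2-\eta\,d^2(x,y)\bigr),$$
and so $d(x,y)\le\ell$. In particular $y\in B_1$ when $x\in B_{1/2}$.
Therefore
\begin{equation}\label{ui}
0\le u_i\le U,\qquad \Delta u_i\ge\tfrac1{16}\tau_{L_i}^2-8mU
\quad\text{a.e. in }B_{1/2}.
\end{equation}
Fix $\gamma$ by $24m\gamma=32^{-2}$. For small $L_0$, the balls $B_1$ and
$B_{1/8}$ are $\varepsilon(\gamma)$-flat with height $3L$. In particular
$\mu(B_{1/2})\le2|B_1|$.

\smallskip
{\bf Claim 1.} \emph{The function $h=(|df|-L_1)_+$ satisfies
$\int_{B_{1/4}}h\,dx\le CL\beta|B_1|$.}

Let $0\le\zeta\le1$ be a Lipschitz function with compact support in $B_{1/2}$,
equal to $1$ on $B_{1/4}$, with $|\nabla\zeta|\le|D\zeta|\le5$. Testing
\eqref{ui} with $\zeta^2u_1$ gives
$\int\zeta^2|\nabla u_1|^2d\mu\le CU^2|B_1|$. Testing it with $\zeta^2$ then
gives $\int\zeta^2\tau_{L_1}^2d\mu\le CU|B_1|$. Since
$h=\tau_{L_1}/c_1\le\tau_{L_1}v$, the claim follows from the Cauchy--Schwarz
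inequality.

\smallskip
Call $x\in B_{1/8}$ \emph{good} if $[h]_{B_{4\ell}(x)}\le L\sqrt\beta$. By
Fubini's theorem and volume doubling, the integral of $[h]_{B_{4\ell}(x)}$
over $B_{1/8}$ is at most $C\int_{B_{1/4}}h\,dx$. Hence
\begin{equation}\label{bad}
|\{x\in B_{1/8}:\ x\text{ is not good}\}|\le C\sqrt\beta\,|B_{1/8}|.
\end{equation}

{\bf Claim 2.} \emph{If $x$ is good, then $u_2(x)\le C\eta U$.}

Let the maximum defining $u_2(x)$ be attained at $y$, so that $d(x,y)\le\ell$.
Let $z\in\{x,y\}$ and $\eta\beta/2\le t\le\beta$. Then
$B_t(z)\subset B_{2\ell}(x)$ and $B_{2t}(z)\subset B_{4\ell}(x)$. As
$t/\ell\ge\eta^{3/2}/2$, the Bishop--Gromov inequality gives
\begin{equation}\label{small}
\frac1{|B_t(z)|}\int_{B_{4\ell}(x)}h\,dx
\le C\eta^{-3m/2}L\sqrt\beta=CL\eta^{3/2}.
\end{equation}
For small $\beta_0$ this implies $\av{|df|}{B_{2t}(z)}\le3L$.

With $\sigma$ from Lemma \ref{halving}, we assert that
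\begin{equation}\label{diam}
\diam f(B_t(z))\le3Lt/\sigma\qquad\text{for all }t=2^{-j}\beta\ge\eta\beta/2.
\end{equation}
For $j=0$ this follows from $\mathrm{Lip}(1,\beta,L)$. If it holds for some
$t$, then $B_t(z)$ is $\varepsilon_1$-flat with height $b=3Lt/\sigma$, provided
that $L_0$ is small. Moreover $t\av{|df|}{B_{2t}(z)}\le\sigma b$. Lemma
\ref{halving} now gives \eqref{diam} for $t/2$.

Choose $t=2^{-j}\beta$ in $[\eta\beta/2,\eta\beta]$. By \eqref{seg}, applied in
$B_{2\ell}(x)$, and by \eqref{small}, there are $x'\in B_t(x)$ and
$y'\in B_t(y)$ with
$$\int_{\overline{x'y'}}h\le C\ell L\eta^{3/2}=CL\eta\beta.$$
Thus $\rho(f(x'),f(y'))\le L_1d(x',y')+CL\eta\beta$. Together with
\eqref{diam}, this gives $\rho(f(x),f(y))\le L_1d(x,y)+CL\eta\beta$. Squaring,
$$\rho^2(f(x),f(y))\le(1+\eta)L_1^2d^2(x,y)+C(1+\eta^{-1})\eta^2U.$$
Since $(1+\eta)L_1^2\le L_2^2$, the claim follows.

\smallskip
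Finally, consider $u=u_2/(8mU)$ on $B_{1/8}$. By \eqref{ui} we have
$0\le u\le1$ and $\Delta u\ge-1$. For small $\beta_0$, Claim 2 and \eqref{bad}
give $|\{u>\gamma\}|\le\delta(\gamma)|B_{1/8}|$. Proposition \ref{measure}
yields
$$u_2\le24m\gamma U=L^2(\beta/32)^2\quad\text{on }\overline B_{1/16}.$$
This implies $\mathrm{Lip}(1/16,\beta/2,L_2)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}

\begin{proof}[\bf Proof of Theorem \ref{thmA}]
We may assume that $b=\diam f(B_R(p))$ is positive. For $j\ge0$ set
$$\beta_j=2^{-j}\beta_0,\qquad\eta_j=\beta_j^{1/(3m+3)},\qquad
r_j=16^{-j}R\min\{\tfrac1{20},\sqrt{\eta_0}\}.$$
Then $\sec_M\ge-\eta_jr_j^{-2}$ on $B_{20r_j}$ for every $j$, and
$\Pi=\prod_j(1+\eta_j)^2$ is finite. The map $f$ satisfies
$\mathrm{Lip}(r_0,\beta_0,L)$ with $L=b/(\beta_0r_0)\le Cb/R$. We choose
$\varepsilon_0$ so small that $\Pi L\le L_0$. By Proposition \ref{improve} and
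induction, $f$ satisfies $\mathrm{Lip}(r_j,\beta_j,\Pi L)$ for all $j$. Hence,
if $r_{j+1}\le d(p,y)\le r_j$, then
$$\rho(f(p),f(y))\le\Pi L\sqrt{1+256\beta_j^2}\;d(p,y).$$
Letting $y\to p$, we obtain $|df|(p)\le\Pi L\le Cb/R$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmB}]
For (i), fix $p\in M$ and apply Theorem \ref{thmA} with $R=r-d(o,p)$, along a
sequence $r\to\infty$ for which $b(r)/r\to0$. This gives $df_p=0$.

For (ii), suppose that $f$ is not constant. Choose $r_j\to\infty$ with
$\kappa(4r_j)/r_j\to0$, and put $B^j=B_{r_j}(o)$. For large $j$, both $B^j$ and
$4B^j$ are $\varepsilon(\frac14)$-flat. In particular $\mu(2B^j)\le C|B^j|$.

Push the normalized volume of $B^j$ forward by $f$. Since $f(M)$ is relatively
compact, a subsequence of these measures converges to a probability measure on
$N$. Let $q$ be a point of its support, and put
$$\varphi=1-\frac{\rho^2(f,q)}{\sup_M\rho^2(f,q)}.$$
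Then $\Delta\varphi\le0$ and $\inf\varphi=0$. By the choice of $q$, there is
$\delta'>0$ such that $|\{\varphi>\frac12\}\cap B^j|\ge\delta'|B^j|$ for large
$j$.

Fix $t\in(0,\frac14)$. The function $(1-\varphi/t)_+$ is locally semiconvex
and subharmonic, takes values in $[0,1]$, and exceeds $\frac34$ at some point.
Proposition \ref{measure} therefore shows that
$|\{\varphi<t\}\cap B^j|\ge\delta(\frac14)|B^j|$ for large $j$.

On the other hand, $w=\log(\varphi+t)$ satisfies $\Delta w\le-|\nabla w|^2$.
Testing with the square of a cut-off function in $2B^j$ gives
$\int_{B^j}|\nabla w|^2d\mu\le Cr_j^{-2}|B^j|$. By \eqref{basic} and
\eqref{sob}, the mean oscillation of $w$ on $B^j$ is at most $C$. Consequently,
$$\min\{\delta',\delta(\tfrac14)\}\,\log\frac1{4t}\le C.$$
Since $\delta'$ does not depend on $t$, this is false for small $t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmC}]
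As $b$ is non-decreasing, the growth condition implies $b(r)/r\to0$. In terms
of $g_M$, the equation $\Delta f=0$ reads
\begin{equation}\label{mss}
\dv(va\,Df)=0.
\end{equation}

We first reduce to case (i). In case (iii), either $f$ is constant or
arbitrarily large balls about $o$ are $\varepsilon(\frac14)$-flat, and then
Proposition \ref{measure} gives (i). In case (ii), let $\Lambda$ bound the
$2$-dilation on $B_{2r}(o)$. For $i\ge2$ we have $\lambda_i^2\le\Lambda$ and
$s_i/c_1\le(1+\lambda_1)s_i\le1+\Lambda$. Therefore the singular values
$vs_ic_i$ of $va\,Df$ are at most $(1+\Lambda)^m$. Testing \eqref{mss} with
$f-f(o)$ times a cut-off function gives
$$\int_{B_r(o)}e\,d\mu\le C(1+\Lambda)^m\,\frac{b(2r)}r\,|B_{2r}(o)|.$$
By \eqref{basic}, this implies (i).

Assume (i), with exponent $k\ge0$. Put $r_j=2^j$ and $B^j=B_{r_j}(o)$, and set
$$\epsilon_j=\frac{b(r_j)}{r_j},\qquad
E_j=\frac1{|B^j|}\int_{B^j}e\,d\mu,\qquad
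\omega_j=\frac1{r_j}\av{\,|f-[f]_{B^j}|\,}{B^j}.$$
By hypothesis, $\sum\epsilon_j<\infty$. From now on $j$ is large. With
$q=[f]_{B^{j+1}}$, the Caccioppoli inequality for $\Delta f=0$ is
\begin{equation}\label{cacc}
\int_{B^j}e\,d\mu\le4r_j^{-2}\int_{B^{j+1}}|f-q|^2d\mu.
\end{equation}
Since $|f-q|\le b(r_{j+1})$ on $B^{j+1}$, we get
$\mu(B^j)\le|B^j|+16\epsilon_{j+1}^2\mu(B^{j+1})$. Eventually
$16\epsilon_{j+1}^2\le2^{-k-m-1}$. Iterating and using (i) and
$|B^{j+1}|\le2^m|B^j|$, we find that $\mu(B^j)\le2|B^j|$. Thus
$E_j\le C\epsilon_{j+1}^2$, and $T_j=\sum_{i\ge j}E_i$ is finite. Inserting
$d\mu\le dx+e\,d\mu$ in \eqref{cacc} also gives
\begin{equation}\label{Ej}
E_j\le C\epsilon_{j+1}(\omega_{j+1}+E_{j+1}).
\end{equation}

{\bf Claim.} $\omega_j\le CT_j$.

Write \eqref{mss} as $\Delta_Mf=\dv G$, where $G=(I-va)Df$. The singular
values of $G$ are $\lambda_i|1-vc_i^2|$. They are at most $2v$. Where
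$e<\frac12$, we have $\lambda_i\le1$ and
$|1-vc_i^2|\le(v-1)+vs_i^2\le2ev$. Hence $|G|\le Cev$ everywhere, and
$\av{|G|}{B^i}\le CE_i$.

Let $P_s$ be the heat semigroup of $M$ and $H_s$ its kernel. The estimates of
Li and Yau \cite{LY}, together with the semigroup property for the mixed
derivative, give
\begin{gather*}
\sqrt s\,|D_yH_s(x,y)|+s\,|D_xD_yH_s(x,y)|\le C\,\Gamma_s(x,y),\\
\Gamma_s(x,y)=|B_{\sqrt s}(x)|^{-1}\exp\bigl(-d^2(x,y)/(Cs)\bigr).
\end{gather*}
The integrals of $|f|$, $|Df|$ and $|G|$ over balls grow polynomially. We may
therefore integrate by parts to obtain
\begin{equation}\label{heat}
\partial_sP_sf(x)=-\int_M\langle D_yH_s(x,y),G(y)\rangle\,dy.
\end{equation}
Put $J_s(x)=\int_M\Gamma_s(x,y)|G(y)|\,dy$ and
$\widetilde E_i=\sum_{l\ge0}2^{-l}E_{i+l}$, so that
$\sum_{i\ge j}\widetilde E_i\le2T_j$. Decomposing $M$ into dyadic annuli and
using volume doubling, we get
$$[J_s]_{B^j}\le C\widetilde E_j\quad(s\le r_j^2),\qquad
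\sup_{B^j}J_s\le C\widetilde E_i\quad(r_i^2\le s\le r_{i+1}^2,\ i\ge j).$$
Let $F=P_{r_j^2}f$. Integrating \eqref{heat} over $0<s<r_j^2$ gives
$\av{|f-F|}{B^j}\le Cr_jT_j$. Since $f$ has sublinear growth, $DP_sf\to0$
pointwise as $s\to\infty$. Differentiating \eqref{heat} in $x$ and integrating
over $s>r_j^2$ thus gives $|DF|\le CT_j$ on $B^j$. These two bounds prove the
claim.

\smallskip
By the claim and \eqref{Ej}, we have $E_i\le C\epsilon_{i+1}T_j$ for all
$i\ge j$. Hence
$$T_j\le CT_j\sum_{i>j}\epsilon_i.$$
For large $j$ this forces $T_j=0$. Then $e$ vanishes identically, and $f$ is
constant.
\end{proof}

\subsection{Final remarks}
We close by examining the hypotheses.

\begin{example}\label{helix}
Graphs of helicoidal type show that Theorem \ref{thmA} needs small
oscillation, even in euclidean space. Let $m\ge3$ and
$$f:\R^{m-1}\times\R\to\R^2,\qquad f(x,t)=h(|x|)(\cos t,\sin t).$$
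This map is minimal if
$$\frac{h''}{1+h'^2}+\frac{m-2}r\,h'=\frac h{1+h^2}.$$
Take the regular solution with $h(0)=1$ and $h'(0)=0$. It is increasing,
because $h''>0$ at every zero of $h'$. The function $y=hh'$ therefore satisfies
$$y'\ge(1+h'^2)\bigl(\tfrac12-(m-2)y/r\bigr).$$
It follows that $y\ge r/(2m-2)$, and so $h\ge r/\sqrt{2m-2}$. The equation now
gives $h''<0$ wherever $h'>\sqrt{2m-2}/(m-2)$. Hence $h'$ never exceeds this
value, and $h$ is defined for all $r$.

At $p=(x,0)$ with $|x|=R$ large, we have $\diam f(B_R(p))\le cR/\sqrt m$ with
an absolute constant $c$. However, $|df|(p)\ge h(R)\to\infty$. Thus the
constant $\varepsilon_0$ in Theorem \ref{thmA} is at most $c/\sqrt m$.
\end{example}

\begin{remark}
The signs of the curvatures in Theorem \ref{thmB} are needed. Holomorphic maps
between Riemann surfaces are minimal. So the inclusions of the hyperbolic disc
in $\mathbb C$, and of $\mathbb C$ in the round sphere, are non-constant
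minimal maps with bounded image.
\end{remark}

\begin{remark}
Suppose that $\Ric_M\ge0$ and $\sec_M\ge-K(1+d(o,\cdot))^{-2}$ for some $K$.
Theorem \ref{thmA}, applied on balls of radius comparable to their distance
from $o$, shows that a minimal map of sublinear growth has bounded
differential. By Theorem \ref{thmC}(ii), every minimal map $M\to\R^n$ with
$\int_1^\infty b(r)r^{-2}\,dr<\infty$ is then constant.
\end{remark}

\begin{remark}\label{open}
We do not know whether every bounded minimal map $M\to\R^n$ is constant under
the sole hypothesis $\Ric_M\ge0$. In the proof of Theorem \ref{thmB}(ii), the
sectional curvature of $M$ is used only in \eqref{barrier}. By Theorem
\ref{thmC}, the area of a counterexample would have to grow faster than every
polynomial, its $2$-dilation could satisfy no polynomial bound, and
$\kappa(r)$ would have to grow at least linearly.
\end{remark}

\begin{thebibliography}{CMMR}

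\bibitem[Al]{Al} W.K. Allard, \emph{On the first variation of a varifold},
Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem[BDM]{BDM} E. Bombieri, E. De Giorgi and M. Miranda, \emph{Una
maggiorazione a priori relativa alle ipersuperfici minimali non parametriche},
Arch. Rational Mech. Anal. \textbf{32} (1969), 255--267.

\bibitem[Bu]{Bu} P. Buser, \emph{A note on the isoperimetric constant},
Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 213--230.

\bibitem[CC]{CC} J. Cheeger and T.H. Colding, \emph{Lower bounds on Ricci
curvature and the almost rigidity of warped products}, Ann. of Math.
\textbf{144} (1996), 189--237.

\bibitem[Ch]{Ch} S.-Y. Cheng, \emph{Liouville theorem for harmonic maps},
Proc. Sympos. Pure Math. \textbf{36} (1980), 147--151.

\bibitem[CY]{CY} S.-Y. Cheng and S.-T. Yau, \emph{Differential equations on
Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math.
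\textbf{28} (1975), 333--354.

\bibitem[CM]{CM} T.H. Colding and W.P. Minicozzi II, \emph{Minimal submanifolds
confined in space}, arXiv:2605.15031.

\bibitem[CMMR]{CMMR} G. Colombo, M. Magliaro, L. Mari and M. Rigoli,
\emph{Bernstein and half-space properties for minimal graphs under Ricci lower
bounds}, Int. Math. Res. Not. (2022).

\bibitem[D1]{D1} Q. Ding, \emph{Liouville type theorems for minimal graphs over
manifolds}, Anal. PDE \textbf{14} (2021); arXiv:1911.10306.

\bibitem[D2]{D2} Q. Ding, \emph{Liouville theorem for minimal graphs over
manifolds of nonnegative Ricci curvature}, arXiv:2401.03394.

\bibitem[DJX]{DJX} Q. Ding, J. Jost and Y.L. Xin, \emph{Minimal graphs of
arbitrary codimension in Euclidean space with bounded $2$-dilation},
arXiv:2109.09383.

\bibitem[HK]{HK} P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e},
Mem. Amer. Math. Soc. \textbf{145} (2000), no.~688.

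\bibitem[IL]{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully
nonlinear second-order elliptic partial differential equations},
J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem[JX]{JX} X. Jiang and J. Xie, \emph{Mass bounds for confined
area-minimizing minimal surfaces}, arXiv:2609.01324.

\bibitem[Ke]{Ke} W.S. Kendall, \emph{Nonnegative Ricci curvature and the
Brownian coupling property}, Stochastics \textbf{19} (1986), 111--129.

\bibitem[LO]{LO} H.B. Lawson and R. Osserman, \emph{Non-existence,
non-uniqueness and irregularity of solutions to the minimal surface system},
Acta Math. \textbf{139} (1977), 1--17.

\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the
Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem[RSS]{RSS} H. Rosenberg, F. Schulze and J. Spruck, \emph{The half-space
property and entire positive minimal graphs in $M\times\R$},
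J. Differential Geom. \textbf{95} (2013), 321--336.

\bibitem[SS]{SS} A. Savas-Halilaj and K. Smoczyk, \emph{The strong elliptic
maximum principle for vector bundles and applications to minimal maps},
arXiv:1205.2379.

\bibitem[Sa]{Sa} O. Savin, \emph{Viscosity solutions and the minimal surface
system}, arXiv:1705.07948.

\bibitem[W]{W} M.-T. Wang, \emph{Interior gradient bounds for solutions to the
minimal surface system}, Amer. J. Math. \textbf{126} (2004), 921--934.

\end{thebibliography}

\end{document}
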